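\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem~\ref{thm:proximity}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of the Proximity Theorem for\\ Minimum Group-labeled Matroid Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let the elements of a matroid carry real costs and labels from an abelian group, and let $F$ be a finite set of forbidden label sums. Liu, Oki, and Xu recently showed that if some base avoids $F$, then every min-cost base is within $|F|$ exchanges of a cheapest base that avoids $F$. We give a one-page proof that assumes only the basic properties of rank and closure. The main step is an exchange lemma, valid for a min-cost base and an arbitrary second base, which comes from running the greedy algorithm once per label. The only other ingredient is Scherk's sumset inequality, whose short proof is included.
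\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $M$ be a matroid on a finite set $E$, with a labeling $\ell\colon E\to G$ by an abelian group $G$ and a cost function $c\colon E\to\R$. The label $\ell(X)$ and the cost $c(X)$ of a set $X\subseteq E$ are the sums of those of its elements. Given a finite set $F\subseteq G$, we call a base $B$ \emph{$F$-avoiding} when $\ell(B)\notin F$, and a \emph{min-cost $F$-avoiding base} when, in addition, no $F$-avoiding base is cheaper. Two bases $A$ and $B$ are at \emph{distance} $d(A,B)\coloneqq|A\setminus B|$. The proximity problem is to bound how far an optimal base must move once the labels in $F$ are forbidden.

The problem was first studied mainly without costs. For finite $G$ and a single permitted label, Liu and Xu~\cite{LX} conjectured the bound $|G|-1$ and derived it from a conjecture of Schrijver and Seymour~\cite{SS}. H\"orsch, Imolay, Mizutani, Oki, and Schwarcz~\cite{HIMOS} conjectured the bound $|F|$ for arbitrary $F$. They verified it for $|F|\le2$, for ordered groups, and for strongly base-orderable matroids. Garamv\"olgyi, Mizutani, Oki, Schwarcz, and Yamaguchi~\cite{GMOSY} added the cases of $|F|\le4$ and of sparse paving matroids. As reported in~\cite{LOX}, Chen and Bhardwaj independently settled the representable case.

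Versions with costs were also conjectured in~\cite{LX,HIMOS}. Liu, Oki, and Xu~\cite{LOX} resolved all of these conjectures with the following theorem, and used it to design FPT algorithms. The purpose of this note is to prove the theorem more simply.

\begin{theorem}[Proximity~\cite{LOX}]\label{thm:proximity}
Consider a matroid $M$ on $E$, an abelian group $G$, a finite set $F\subseteq G$, and functions $\ell\colon E\to G$ and $c\colon E\to\R$. If $M$ has an $F$-avoiding base, then each min-cost base $A$ satisfies $d(A,B)\le|F|$ for some min-cost $F$-avoiding base $B$.
\end{theorem}

Equality can occur, as is well known~\cite{LX,LOX}. In the uniform matroid $U_{k,2k}$ with zero costs, label a base $A$ by $0\in\Z$ and the other elements by $1$. For $F=\{0,\ldots,k-1\}$, the only $F$-avoiding base is the complement of $A$.

\subsection{Techniques}\label{sec:techniques}

\paragraph{The earlier proof.}
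Liu, Oki, and Xu choose $B$ as close to $A$ as possible. They pass to a minor that is partitioned into two bases, one of which is the unique cheapest base with its label. They contract the elements of that base in order of cost and apply the Kemperman--Scherk theorem at each step. To evaluate the resulting bound, they follow the rank of every label class through the contractions. This requires three structural lemmas, on the most expensive elements of circuits, on the independence of label classes, and on closures under a cost threshold~\cite[Lemmas~11--13]{LOX}.

\paragraph{The present proof.}
We show that none of this structure is needed. Let $A$ be a min-cost base and let $B$ be \emph{any} base. For a label $h$, run the greedy algorithm on $B$ together with the elements of $A\setminus B$ labeled $h$. It keeps all the added elements, so it discards equally many elements of $B$. Over all the runs, there are therefore exactly $d(A,B)$ discards. A discard of $b$ in the run for $h$ allows us to trade $b$ for an element labeled $h$ at no extra cost, and such trades for distinct elements $b$ can always be combined (Lemma~\ref{lem:exchange}). If $B$ is a closest min-cost $F$-avoiding base, every nonempty combination produces a label in $F$, and a count of sums (Lemma~\ref{lem:sums}) gives $d(A,B)\le|F|$.

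The argument takes place in $M$ itself. The equality of two cardinalities in each greedy run replaces the minors, the uniqueness hypothesis, the three structural lemmas, and the telescoping rank computation of~\cite{LOX}.

\paragraph{Borrowed ideas.}
The extremal choice of $B$ follows~\cite{LX,LOX}. From~\cite{LOX} we also take the idea of recording, in cost order, the labels that can replace each element of $B$, and of counting the resulting sums by the Kemperman--Scherk inequality. Counting base labels through label classes goes back to~\cite{SS}. Lemma~\ref{lem:sums} is the classical inequality of Scherk~\cite{Scherk} (see also Kemperman~\cite{Kemperman}), stated for several summands, and its proof is the standard transform of Dyson~\cite{Dyson}; see~\cite[Section~5.1]{TV}. Our contribution is Lemma~\ref{lem:exchange} and its proof.

\subsection{Organization}
Section~\ref{sec:preliminaries} fixes notation and recalls two elementary facts about matroids. Section~\ref{sec:proximity} proves the two lemmas and deduces Theorem~\ref{thm:proximity}.

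\section{Preliminaries}\label{sec:preliminaries}

Our matroid terminology is that of~\cite{Oxley}. We write $r$ for the rank function and $X-x+y$ for $(X\setminus\{x\})\cup\{y\}$. A set \emph{spans} an element if its closure contains that element.

\begin{lemma}\label{lem:basic}
The following hold in every matroid.
\begin{enumerate}
\item[\textup{(a)}] If $X$ is a base, $x\in X$, and $Y\subseteq E\setminus\{x\}$ spans $x$, then $X-x+y$ is a base for some $y\in Y\setminus X$.
\item[\textup{(b)}] If $U\subseteq E$ is linearly ordered, then exactly $|U|-r(U)$ of its elements are spanned by their predecessors in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The set $X\setminus\{x\}$ does not span $x$, so it fails to span some $y\in Y$. This $y$ lies outside $X$, and $X-x+y$ is independent.
(b) Insert the elements in order. The rank stays the same when the new element is spanned by its predecessors, and rises by one otherwise.
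\end{proof}

Let $(D_i)_{i\in I}$ be a finite family of finite subsets of $G$. A \emph{selection sum} of the family is a group element of the form
\[
    \sum_{i\in J}g_i,\qquad\text{where }\emptyset\ne J\subseteq I\text{ and }g_i\in D_i\text{ for each }i\in J.
\]
Thus it takes at most one term from each set, and at least one term altogether.

\section{Proximity Theorem}\label{sec:proximity}

\subsection{Greedy exchanges}
The first lemma concerns two bases and does not involve $F$.

\begin{lemma}\label{lem:exchange}
Let $A$ be a min-cost base and let $B$ be any base. There are sets $D_b\subseteq G$, for $b\in B$, with $\sum_{b\in B}|D_b|=d(A,B)$, such that for every selection sum $g$ of $(D_b)_{b\in B}$ some base $B'$ satisfies
\[
    \ell(B')=\ell(B)+g,\qquad c(B')\le c(B),\qquad d(A,B')<d(A,B).
\]
\end{lemma}
\begin{proof}
Order $E$ by nondecreasing cost, putting the elements of $A$ first among elements of equal cost. No $a\in A$ is spanned by its predecessors in $E$. Otherwise, Lemma~\ref{lem:basic}(a) would give a base $A-a+e$ with $e\notin A$ preceding $a$, and this base would be cheaper than $A$.

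For $h\in G$, define
\begin{align*}
    A_h&\coloneqq\{a\in A\setminus B:\ell(a)=h\},\\
    B_h&\coloneqq\{e\in B\cup A_h: e\text{ is spanned by its predecessors in }B\cup A_h\}.
\end{align*}
The first paragraph gives $B_h\subseteq B\setminus A$. Since $B\cup A_h$ has rank $|B|$, Lemma~\ref{lem:basic}(b) gives $|B_h|=|A_h|$. Hence the sets $D_b\coloneqq\{h-\ell(b): h\in G,\ b\in B_h\}$ satisfy
\[
    \sum_{b\in B}|D_b|=\sum_{h\in G}|B_h|=\sum_{h\in G}|A_h|=d(A,B).
\]

Write a given selection sum as $g=\sum_{i=1}^k(h_i-\ell(b_i))$, where $k\ge1$, $b_i\in B_{h_i}$, and the distinct elements $b_1,\ldots,b_k$ are listed from last to first in our order. Starting from $B$, we exchange them in turn. When $b_i$ is reached, the current base $X$ still contains $b_i$ and all its predecessors in $B$. Apply Lemma~\ref{lem:basic}(a) with $Y$ the set of predecessors of $b_i$ in $B\cup A_{h_i}$. It gives a base $X-b_i+a_i$ with $a_i\in Y\setminus X\subseteq A_{h_i}$. This exchange adds $h_i-\ell(b_i)$ to the label. It does not increase the cost, because $a_i$ precedes $b_i$, and it decreases the distance to $A$, because $a_i\in A$ and $b_i\notin A$. Let $B'$ be the base obtained after all $k$ exchanges.
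\end{proof}

\subsection{Counting selection sums}
The second lemma concerns the group alone.

\begin{lemma}[Scherk~\cite{Scherk}]\label{lem:sums}
If $0$ is not a selection sum of the finite sets $D_1,\ldots,D_m\subseteq G$, then they have at least $|D_1|+\cdots+|D_m|$ distinct selection sums.
\end{lemma}
\begin{proof}
We use induction on $|D_2|+\cdots+|D_m|$. If this is zero, the claim is immediate. Otherwise, renumber so that $D_2$ contains an element $g$, and put $S\coloneqq D_1\cup\{0\}$. The translate $S+g$ consists of selection sums, so it omits $0\in S$. Since $|S+g|=|S|$, some $s\in S$ has $s+g\notin S$. Thus $Z\coloneqq\{z\in D_2:s+z\notin S\}$ is nonempty. Replace $D_1$ and $D_2$ by
\[
    D_1'\coloneqq D_1\cup(s+Z),\qquad D_2'\coloneqq D_2\setminus Z.
\]
This preserves the total size and shrinks the second set, so by induction it suffices to show that no new selection sum appears.

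A new sum would have to take a term $s+z$ with $z\in Z$ from $D_1'$. Let $y$ be its term from $D_2'$, with $y\coloneqq0$ if there is none. In both cases $s+y\in S$, and
\[
    (s+z)+y=(s+y)+z.
\]
The original family therefore gives the same sum: take $z$ from $D_2$, take $s+y$ from $D_1$ unless it is $0$, and keep the remaining terms.
\end{proof}

\subsection{Proof of the proximity theorem}

\begin{restated}[restated]
If $M$ has an $F$-avoiding base, then each min-cost base $A$ satisfies $d(A,B)\le|F|$ for some min-cost $F$-avoiding base $B$.
\end{restated}
\begin{proof}
Let $B$ be a min-cost $F$-avoiding base closest to $A$, and take the sets $D_b$ from Lemma~\ref{lem:exchange}. By the choice of $B$, a base that is closer to $A$ and costs at most $c(B)$ has its label in $F$. Hence every selection sum of $(D_b)_{b\in B}$ lies in $F-\ell(B)$. This set does not contain $0$, because $\ell(B)\notin F$. Lemma~\ref{lem:sums} now yields
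\[
    d(A,B)=\sum_{b\in B}|D_b|\le|F-\ell(B)|=|F|.\qedhere
\]
\end{proof}

\begin{thebibliography}{GMO{$^{+}$}25}

\bibitem[Dys45]{Dyson}
F.~J. Dyson.
\newblock A theorem on the densities of sets of integers.
\newblock \emph{Journal of the London Mathematical Society}, 20:8--14, 1945.

\bibitem[GMO{$^{+}$}25]{GMOSY}
D.~Garamv\"olgyi, R.~Mizutani, T.~Oki, T.~Schwarcz, and Y.~Yamaguchi.
\newblock Towards the proximity conjecture on group-labeled matroids.
\newblock In \emph{Proceedings of ICALP}, 2025. arXiv:2411.06771.

\bibitem[HIM{$^{+}$}24]{HIMOS}
F.~H\"orsch, A.~Imolay, R.~Mizutani, T.~Oki, and T.~Schwarcz.
\newblock Problems on group-labeled matroid bases.
\newblock In \emph{Proceedings of ICALP}, 2024. arXiv:2402.16259.

\bibitem[Kem60]{Kemperman}
J.~H.~B. Kemperman.
\newblock On small sumsets in an abelian group.
\newblock \emph{Acta Mathematica}, 103:63--88, 1960.

\bibitem[LOX26]{LOX}
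S.~Liu, T.~Oki, and C.~Xu.
\newblock Proximity theorem and FPT algorithm for minimum group-labeled matroid bases.
\newblock arXiv:2610.32798, 2026.

\bibitem[LX24]{LX}
S.~Liu and C.~Xu.
\newblock On the congruency-constrained matroid base.
\newblock In \emph{Proceedings of IPCO}, 2024. arXiv:2311.11737.

\bibitem[Oxl11]{Oxley}
J.~Oxley.
\newblock \emph{Matroid Theory}.
\newblock Oxford University Press, second edition, 2011.

\bibitem[Sch55]{Scherk}
P.~Scherk.
\newblock Distinct elements in a set of sums.
\newblock \emph{American Mathematical Monthly}, 62:46--47, 1955.

\bibitem[SS90]{SS}
A.~Schrijver and P.~D. Seymour.
\newblock Spanning trees of different weights.
\newblock In \emph{Polyhedral Combinatorics}, pages 281--288. American Mathematical Society, 1990.

\bibitem[TV06]{TV}
T.~Tao and V.~H. Vu.
\newblock \emph{Additive Combinatorics}.
\newblock Cambridge University Press, 2006.

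\end{thebibliography}

\end{document}
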